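\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\lin}{lin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Payne's conjecture on average]{Buckling eigenvalues of arbitrary domains and Payne's conjecture on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the buckling eigenvalues $\Lambda_k$ with the Dirichlet eigenvalues $\lambda_k$ of a bounded open set in $\rz^d$, $d\geq2$. Payne conjectured that $\lambda_{k+1}\leq\Lambda_k$ for all $k$. We first prove that $\sum_{j\leq k}(\Lambda_j-\lambda_j)\geq c\,k^{1-1/d}\lambda_{k+1}$ for every $k$, where $c>0$ depends only on $d$ and the exponent is optimal. It follows that Payne's inequality holds for the averages of the first $k$ eigenvalues as soon as $k$ exceeds a threshold that is independent of the set. We then turn to individual eigenvalues and show that the inequality can fail for at most $Ck^{8/(2d+5)}$ of the first $k$ indices, again with a constant depending only on $d$. No regularity of the boundary is assumed. The conjecture itself remains open.
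\end{abstract}

\maketitle

\section{Introduction}
Inequalities between the eigenvalues of different boundary value problems on one domain are a classical subject of spectral theory. An inclusion of form domains compares eigenvalues with equal indices and is insensitive to the geometry. A comparison in which the index is shifted is more delicate, as it has to make use of the structure of the ambient space. The best known example is Friedlander's inequality between Neumann and Dirichlet eigenvalues \cite{Friedlander:1991}. A counterpart for elastic plates was proposed by Payne in 1955 and is still unproved.

For a bounded open set $\Omega\subset\rz^d$ let $\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of the Dirichlet Laplacian, and let $\Lambda_1\leq\Lambda_2\leq\dots$ be those of the buckling problem
\begin{equation}
\Delta^2u+\Lambda\Delta u=0\quad\text{in }\Omega,\qquad u=\partial_\nu u=0\quad\text{on }\partial\Omega .
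\end{equation}
The min-max principle gives $\lambda_k\leq\Lambda_k$. Payne's conjecture \cite{Payne:1955}, in its usual extension to $d\geq2$, is that
\begin{equation}\label{Payne}
\lambda_{k+1}\leq\Lambda_k\qquad\text{for all }k .
\end{equation}
The case $k=1$ is due to Payne, with a gap that was closed in \cite{Friedlander:2004}. A proof announced for all $k$ was withdrawn, see the account in \cite{BL:2026}. Levitin and Polterovich \cite{LP:2026} recently established \eqref{Payne} for planar domains and odd $k$, as well as for even $k$ with $\Lambda_k=\Lambda_{k+1}$. The general even case in the plane is open, and for $d\geq3$ we are not aware of a result that covers all domains and any index $k\geq2$. The inequality is false on certain cylinders and on hemispheres \cite{BL:2026}. For the lowest eigenvalues the sharp lower bound on $\Lambda_1/\lambda_1$ is known when $d\leq47$, see \cite{DSZ:2026}, where the planar case is attributed to Tang and Zhang.

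Summing \eqref{Payne} leads to its averaged form
\begin{equation}\label{average}
\sum_{j=1}^k\lambda_{j+1}\leq\sum_{j=1}^k\Lambda_j .
\end{equation}
Buoso, Luzzini, Provenzano and Stubbe \cite{BLPS:2021} observed that on an interval \eqref{Payne} fails for every even $k$, and \eqref{average} for every $k\geq2$. This leaves the question of whether \eqref{average} is true for $d\geq2$. On a fixed regular domain one expects two-term asymptotics to decide the matter for large $k$. Asymptotic methods, however, cannot produce a threshold that is independent of $\Omega$. The distinction is essential: if $\Omega$ violates \eqref{Payne} at the index $k$, then a disjoint union of $p$ translates of $\Omega$ violates it at the index $pk$. Proving \eqref{Payne} beyond a threshold that depends only on $d$ is therefore the same as proving the whole conjecture.

Our aim here is to obtain bounds that are uniform over all bounded open sets. We shall prove that
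\begin{equation}\label{main1}
\sum_{j=1}^k(\Lambda_j-\lambda_j)\geq c\,k^{1-1/d}\lambda_{k+1}\qquad\text{for all }k,
\end{equation}
where $c>0$ depends only on $d$ and the power of $k$ is optimal. This yields \eqref{average} for all $k\geq k_0(d)$, even with the shift by one replaced by a shift of order $k^{1-1/d}$. For individual eigenvalues we shall show that
\begin{equation}\label{main2}
\#\{j\leq k;\ \lambda_{j+1}>\Lambda_j\}\leq C\,k^{8/(2d+5)},
\end{equation}
where $C$ also depends only on $d$. In the plane the exponent is $8/9$, so that \eqref{main2} covers all but a vanishing proportion of the even indices. These results fall short of the conjecture. We do not prove \eqref{Payne} for any prescribed new index. The constants come from a compactness argument and are not explicit, and for $k<k_0(d)$ we only obtain a weakened form of \eqref{average} with an explicit factor.

Several ingredients of the proofs are classical. Derivatives of buckling eigenfunctions were used as Dirichlet trial functions by Payne \cite{Payne:1955}, and we combine them with Bessel's inequality in the manner of \cite{LiYau:1983}. The classification of cubes by a Poincar\'e inequality goes back to Molchanov and Maz'ya, see \cite{Mazya:2011}. We also use the sum rule underlying universal eigenvalue inequalities \cite{HS:1997}, a virial identity of Rellich--Morawetz type, and the Schatten-class restriction theorem of Frank and Sabin \cite{FS:2017}.

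The material is arranged as follows. Section~\ref{sec2} introduces the two eigenvalue problems and quotes two known theorems. In Section~\ref{sec3} the left-hand side of \eqref{main1} is bounded from below in terms of a quadratic form that we call the defect form. Section~\ref{sec4} contains the local estimates that replace regularity assumptions on $\partial\Omega$. The example of a ball in Section~\ref{sec5} indicates which order can be expected, and \eqref{main1} is then proved in Section~\ref{sec6}. The bound \eqref{main2} is the subject of Section~\ref{sec7}.

\section{Dirichlet and buckling eigenvalues}\label{sec2}
Throughout, $d\geq2$ and $\Omega\subset\rz^d$ is bounded, open and non-empty; it need not be connected. Functions are real-valued, and elements of $H^1_0(\Omega)$ and $H^2_0(\Omega)$ are extended by zero. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product in $L^2(\rz^d)$, and $\|\cdot\|_U$ for the norm in $L^2(U)$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

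\begin{defn}
\begin{enumerate}
\item The Dirichlet eigenvalues $\lambda_j$ are the min-max values of $\|\nabla u\|^2/\|u\|^2$ on $H^1_0(\Omega)$. We fix an orthonormal basis of eigenfunctions $\phi_j$ of $L^2(\Omega)$.
\item The buckling eigenvalues $\Lambda_j$ are the min-max values of $\|\Delta u\|^2/\|\nabla u\|^2$ on $H^2_0(\Omega)$. We fix eigenfunctions $u_j$ with
\begin{equation}
\langle\nabla u_i,\nabla u_j\rangle=\delta_{ij},\qquad\langle\Delta u_i,\Delta u_j\rangle=\Lambda_j\delta_{ij},
\end{equation}
and set $E_j:=\lin\{u_1,\dots,u_j\}$.
\item For $z\geq0$ we define the forms
\begin{equation}
q_z(u):=\|\nabla u\|^2-z\|u\|^2,\qquad b_z(u):=\|\Delta u\|^2-z\|\nabla u\|^2
\end{equation}
on $H^1_0(\Omega)$ and $H^2_0(\Omega)$, respectively. The bilinear form associated with $q_z$ is denoted by $q_z(\cdot,\cdot)$.
\end{enumerate}
\end{defn}
Both spectra scale in the same way under dilations of $\Omega$. Expanding the square shows that
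\begin{equation}\label{basic}
b_z(u)=z\,q_z(u)+\|(\Delta+z)u\|^2,\qquad u\in H^2_0(\Omega).
\end{equation}
Since $b_z\leq0$ on $E_j$ when $z=\Lambda_j$, one obtains for this value of $z$ that
\begin{equation}\label{onE}
\|(\Delta+z)u\|^2\leq-z\,q_z(u)\quad\text{and}\quad\|\nabla u\|^2\leq\Lambda_j\|u\|^2,\qquad u\in E_j .
\end{equation}
In particular, $\lambda_j\leq\Lambda_j$. Our object of interest is
\begin{equation}
\Sigma_k:=\sum_{j=1}^k(\Lambda_j-\lambda_j).
\end{equation}
We quote two results from the literature. The first one is stated in \cite{HH:2008} for domains, and it extends to open sets by summing over the components.

\begin{theorem}[\cite{HH:2008}]\label{HH}
Let $R_2(z):=\sum_j(z-\lambda_j)_+^2$. Then $z^{-2-d/2}R_2(z)$ is non-decreasing in $z>0$.
\end{theorem}

\begin{cor}\label{doubling}
With $A:=2\cdot8^{2/d}$ one has $\lambda_{2k}\leq A\lambda_k$ for all $k$.
\end{cor}
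\begin{proof}
Let $z=\lambda_k$ and let $N$ be the number of eigenvalues not exceeding $Az$. Then
\[
N(Az)^2\geq R_2(Az)\geq(A/2)^{2+d/2}R_2(2z)\geq(A/2)^{2+d/2}z^2k,
\]
so that $N\geq2k$.
\end{proof}

The second result is the endpoint case of \cite[Theorem 2]{FS:2017}, applied to indicator functions. We denote the Schatten norms by $\|\cdot\|_{\mathfrak S^p}$.

\begin{theorem}[\cite{FS:2017}]\label{FS}
Let $T$ be the convolution with the inverse Fourier transform of the surface measure on the unit sphere in $\rz^d$. Then $\|1_FT1_F\|_{\mathfrak S^{d+1}}\leq C|F|^{2/(d+1)}$ for every set $F\subset\rz^d$ of finite measure.
\end{theorem}

\begin{rem}
Let $z\in[1,A]$ and $0<\delta\leq1/2$, and let $\Theta$ be the Fourier multiplier with the indicator function of $\{\xi;\ ||\xi|^2-z|\leq\delta\}$. Rescaling Theorem~\ref{FS} and integrating over the radius of the sphere gives
\begin{equation}\label{shell}
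\|1_F\Theta1_F\|_{\mathfrak S^{d+1}}\leq C\delta|F|^{2/(d+1)} .
\end{equation}
\end{rem}

\section{Sums of eigenvalues and the defect form}\label{sec3}
For a vector field $W$ we set $|\curl W|^2:=\sum_{a<b}(\partial_aW_b-\partial_bW_a)^2$. An integration by parts gives
\begin{equation}\label{divcurl}
\|\nabla W\|^2=\|\dv W\|^2+\|\curl W\|^2,\qquad W\in H^1(\rz^d)^d .
\end{equation}

\begin{defn}
The \emph{defect form} is
\begin{equation}\label{defD}
D(\psi):=\inf_{W\in H^1_0(\Omega)^d}\left(\|\psi-\dv W\|^2+\|\curl W\|^2\right),\qquad\psi\in L^2(\Omega).
\end{equation}
\end{defn}

\begin{lemma}\label{Dprop}
Let $\|\cdot\|_*$ be the norm dual to $\|\nabla\cdot\|$ on $H^1_0(\Omega)$. Then
\begin{equation}\label{Ddual}
D(\psi)=\|\psi\|^2-\sum_{a=1}^d\|\partial_a\psi\|_*^2 .
\end{equation}
In particular, $D$ is a quadratic form with $0\leq D(\psi)\leq\|\psi\|^2$. The infimum in \eqref{defD} is attained, and the minimiser satisfies $\|\nabla W\|\leq\|\psi\|$.
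\end{lemma}
\begin{proof}
By \eqref{divcurl} the expression in \eqref{defD} equals
\[
\|\psi\|^2+\sum_a\left(2\langle\partial_a\psi,W_a\rangle+\|\nabla W_a\|^2\right).
\]
Minimising over each component gives \eqref{Ddual}, with $\|\nabla W_a\|=\|\partial_a\psi\|_*$ at the minimum. Hence $\|\nabla W\|^2=\|\psi\|^2-D(\psi)$.
\end{proof}

The relevance of $D$ stems from the following inequality.

\begin{prop}\label{depletion}
For every $k$,
\begin{equation}
\Sigma_k\geq\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\,D(\phi_i).
\end{equation}
\end{prop}
\begin{proof}
We set $\gamma_i:=\sum_{j\leq k}\sum_a\langle\partial_au_j,\phi_i\rangle^2$. As $\partial_au_j\in H^1_0(\Omega)$ and $\sum_a\|\nabla\partial_au_j\|^2=\|\Delta u_j\|^2$, Parseval's identity implies
\begin{equation}
\sum_{i=1}^\infty\gamma_i=k,\qquad\sum_{i=1}^\infty\lambda_i\gamma_i=\sum_{j=1}^k\Lambda_j .
\end{equation}
The $u_j$ are orthonormal with respect to $\langle\nabla\cdot,\nabla\cdot\rangle$. Bessel's inequality and \eqref{Ddual} therefore give
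\[
\gamma_i=\sum_a\sum_{j\leq k}\langle u_j,\partial_a\phi_i\rangle^2\leq\sum_a\|\partial_a\phi_i\|_*^2=1-D(\phi_i).
\]
Thus
\[
\sum_{j=1}^k(\lambda_{k+1}-\Lambda_j)=\sum_{i=1}^\infty(\lambda_{k+1}-\lambda_i)\gamma_i\leq\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\left(1-D(\phi_i)\right),
\]
which is the claim.
\end{proof}

The averaged inequality \eqref{average} is equivalent to $\Sigma_k\geq\lambda_{k+1}-\lambda_1$. The ground state alone yields this up to an explicit factor.

\begin{cor}\label{explicit}
For every $k$,
\begin{equation}
\Sigma_k\geq\frac{4}{d+4}\,(\lambda_{k+1}-\lambda_1).
\end{equation}
\end{cor}
\begin{proof}
Let $p_j:=\sum_a\langle\partial_a\phi_1,\phi_j\rangle^2$. We have
\[
(\lambda_j-\lambda_1)\langle x_a\phi_1,\phi_j\rangle=-2\langle\partial_a\phi_1,\phi_j\rangle\quad\text{and}\quad-2\langle x_a\phi_1,\partial_a\phi_1\rangle=1 .
\]
Hence $p_j=0$ if $\lambda_j=\lambda_1$. Summing over the remaining $j$, with $y_j:=(\lambda_j-\lambda_1)^{-1}$, one finds $\sum p_j=\lambda_1$ and $\sum p_jy_j=d/4$. The function $y\mapsto y/(1+\lambda_1y)$ is concave, so that
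\[
1-D(\phi_1)=\sum\frac{p_j}{\lambda_j}=\sum\frac{p_jy_j}{1+\lambda_1y_j}\leq\frac{d/4}{1+d/4}.
\]
Now apply Proposition~\ref{depletion}.
\end{proof}

\section{Free and blocked cubes}\label{sec4}
To go beyond Corollary~\ref{explicit} we need a notion of the boundary of $\Omega$ at a given length scale. All cubes are open and parallel to the axes, and $tQ$ is the cube concentric with $Q$ and $t$ times as large.

\begin{defn}
A cube $Q$ of side $\ell$ is said to be \emph{blocked}, if
\begin{equation}\label{blocked}
\|u\|_Q\leq\ell\,\|\nabla u\|_Q\qquad\text{for all }u\in H^1_0(\Omega).
\end{equation}
Otherwise it is said to be \emph{free}.
\end{defn}
This notion is invariant under simultaneous dilations of $Q$ and $\Omega$. Cubes that do not meet $\Omega$ are blocked.

\begin{lemma}\label{bump}
There are constants $K>0$ and $\theta\in(0,1)$, depending only on $d$, such that for every free unit cube $Q$ there exists $\psi_Q\in H^1_0(\Omega)$, supported in $\overline{\theta Q}$, with
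\begin{equation}\label{bumpprop}
\frac12\leq\int\psi_Q\,\ud x\leq\|\psi_Q\|\leq1,\qquad\|\nabla\psi_Q\|\leq K .
\end{equation}
\end{lemma}
\begin{proof}
Choose $u\in H^1_0(\Omega)$ with $\|\nabla u\|_Q<\|u\|_Q=1$. Passing to $|u|$ we may assume $u\geq0$. By the Poincar\'e inequality the mean $\bar u$ of $u$ on $Q$ satisfies $\bar u^2\geq1-\pi^{-2}$, hence $\bar u\geq3/4$. Let $\chi\in C_0^\infty(\theta Q)$ be a translate of a fixed function with $0\leq\chi\leq1$ and $\|1-\chi\|_Q\leq1/4$. Then $\psi_Q:=\chi u$ has the required properties, with $K:=1+\sup|\nabla\chi|$.
\end{proof}

Blocked cubes will be exploited through unique continuation. Capacity refers to the usual $H^1$-capacity, see \cite{Mazya:2011}. It is countably subadditive and vanishes on smooth submanifolds of codimension two. A compact set $Z$ has capacity zero, iff there are functions in $C_0^\infty(\rz^d)$ of arbitrarily small $H^1$-norm that equal one near $Z$. The next statement is well known, cf.\ \cite{CF:1985}, and we include its short proof.

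\begin{lemma}\label{zeroset}
Let $U\subset\rz^d$ be open and connected. The following sets have capacity zero:
\begin{enumerate}
\item $\{v=0,\ \nabla v=0\}$, where $v\not\equiv0$ solves $\Delta v+zv=0$ in $U$;
\item $\{W=0\}$, where $W\not\equiv0$ solves $\dv W=0$, $\curl W=0$ in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case we may assume that $v$ is not constant, and we put $W:=\nabla v$. In both cases $W$ is real analytic. Let $x$ belong to the set in question, and let $m\geq1$ be the order of vanishing of $W$ at $x$. Choose a multi-index $\alpha$ with $|\alpha|=m-1$ such that the Jacobian matrix of $\partial^\alpha W$ at $x$ is non-zero. This matrix is symmetric. Its trace $\partial^\alpha\dv W(x)$ vanishes, since in the first case $\dv W=-zv$ vanishes at $x$ to order at least $m+1$. The rank is therefore at least two. Thus two components of $\partial^\alpha W$ vanish at $x$ and have independent gradients there. The set is hence covered by countably many submanifolds of codimension two.
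\end{proof}

\begin{lemma}\label{capacity}
Let the unit cube $Q$ be blocked for each of the sets $\Omega_p$, $p\in\mathbb N$. Let $V_p$ be vector-valued functions with components in $H^1_0(\Omega_p)$, and assume that $V_p\to V$ in $H^1(Q)$, where $V$ is continuous on $\overline Q$. Then $Z:=\{x\in\overline Q;\ V(x)=0\}$ has positive capacity.
\end{lemma}
\begin{proof}
Otherwise there is a smooth function $g$, constant outside a compact set and vanishing near $Z$, such that $\|\nabla g\|_Q<\|g\|_Q$. Choose $\delta>0$ with $|V|\geq2\delta$ on $\overline Q\cap\operatorname{supp}g$, and set
\[
g_p:=g\min\{1,|V_p|/\delta\}\in H^1_0(\Omega_p).
\]
The measure of $B_p:=\{x\in Q\cap\operatorname{supp}g;\ |V_p(x)|\leq\delta\}$ tends to zero. Almost everywhere on $Q\setminus B_p$ the functions $g_p$ and $g$ agree together with their gradients. On $B_p$ one has $|g_p|\leq|g|$ and $|\nabla g_p|\leq|\nabla g|+|g||\nabla V_p|/\delta$. Since $\nabla V_p$ converges in $L^2(Q)$, it follows that $g_p\to g$ in $H^1(Q)$. This contradicts \eqref{blocked}.
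\end{proof}

Two local inequalities follow from this.

\begin{lemma}\label{local1}
Let $z_0,\eta>0$. There is a constant $C=C(d,z_0,\eta)$ such that for every $\Omega$, every blocked unit cube $Q$, all $z\in[0,z_0]$ and all $u\in H^2_0(\Omega)$,
\begin{equation}
\|u\|_Q^2\leq C\|(\Delta+z)u\|_{3Q}^2+\eta\|u\|_{3Q}^2 .
\end{equation}
\end{lemma}
\begin{proof}
If not, there are, for a fixed cube $Q$, sets $\Omega_p$ for which $Q$ is blocked, numbers $z_p\to z$ and functions $u_p\in H^2_0(\Omega_p)$ with
\[
\|u_p\|_Q=1,\qquad\|u_p\|_{3Q}^2\leq\eta^{-1},\qquad\|(\Delta+z_p)u_p\|_{3Q}\to0 .
\]
By interior elliptic estimates and Rellich's theorem a subsequence converges in $L^2_{\mathrm{loc}}(3Q)$. Then $\Delta u_p$ converges in $L^2_{\mathrm{loc}}(3Q)$ too, so that the convergence holds in $H^2_{\mathrm{loc}}(3Q)$. The limit $v$ solves $\Delta v+zv=0$ in $3Q$ and has $\|v\|_Q=1$. Lemma~\ref{capacity}, applied to $V_p=(u_p,\nabla u_p)$, now contradicts Lemma~\ref{zeroset}.
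\end{proof}

\begin{lemma}\label{local2}
There is a constant $C$ with the following property. Let $Q$ be a free unit cube that shares a face with a blocked unit cube $Q'$, and let $\psi_Q$ be as in Lemma~\ref{bump}. Then, for all $t\in\rz$ and $W\in H^1_0(\Omega)^d$,
\begin{equation}
t^2\leq C\left(\|t\psi_Q-\dv W\|_{5Q}^2+\|\curl W\|_{5Q}^2\right)+\tfrac12\|\nabla W\|_{5Q}^2 .
\end{equation}
\end{lemma}
\begin{proof}
We may fix $Q$ and $Q'$ and, by homogeneity, take $t=1$. If the claim fails, there are sets $\Omega_p$ for which $Q'$ is blocked, functions $\psi_p$ supported in $\overline{\theta Q}$ that satisfy \eqref{bumpprop}, and fields $W_p\in H^1_0(\Omega_p)^d$ with
\[
\|\nabla W_p\|_{5Q}^2\leq2,\qquad\|\psi_p-\dv W_p\|_{5Q}+\|\curl W_p\|_{5Q}\to0 .
\]
As $Q'$ is blocked, the sequence $W_p$ is bounded in $L^2(Q')$ and hence in $H^1(5Q)$. Along a subsequence, $\psi_p\to\psi$ and $W_p\to W$ in $L^2(5Q)$, with $\dv W=\psi$, $\curl W=0$ and $\int\psi\,\ud x\geq1/2$. Applying \eqref{divcurl} to $\zeta(W_p-W)$, where $\zeta\in C_0^\infty(5Q)$, shows that $W_p\to W$ in $H^1_{\mathrm{loc}}(5Q)$.

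The set $U:=5Q\setminus\overline{\theta Q}$ is connected, because $d\geq2$, and contains $\overline{Q'}$. In $U$ the field $W$ is free of divergence and curl. By Lemma~\ref{capacity} its zero set has positive capacity, so that $W\equiv0$ in $U$ by Lemma~\ref{zeroset}. But then $\int\psi\,\ud x=\int_{5Q}\dv W\,\ud x=0$, a contradiction.
\end{proof}

We now tile $\rz^d$ by a grid of cubes of side $\ell$. Let $n$ be the number of free cubes in the grid, which is finite, and let $F$ be their union. Rescaling Lemma~\ref{bump}, we attach a function $\psi_Q$ to every free cube. These functions have disjoint supports, so that
\begin{equation}\label{energy}
\|\nabla\psi\|^2\leq4K^2\ell^{-2}\|\psi\|^2\qquad\text{for all }\psi\in\lin\{\psi_Q\}.
\end{equation}

\begin{prop}\label{global2}
There is a constant $\kappa\in(0,1]$, depending on $d$ but not on $\ell$ or $\Omega$, and a subspace $Y\subset\lin\{\psi_Q\}$ with $\dim Y\geq5^{-d}n^{1-1/d}$, such that
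\begin{equation}
D(\psi)\geq\kappa\|\psi\|^2\qquad\text{for all }\psi\in Y .
\end{equation}
\end{prop}
\begin{proof}
The quotient $D(\psi)/\|\psi\|^2$ is invariant under dilations, so we take $\ell=1$. By the Loomis--Whitney inequality \cite{LW:1949} there is a coordinate direction in which at least $n^{1-1/d}$ rows of the grid contain a free cube. The last free cube in such a row shares a face with a blocked one. Among these cubes we keep a largest class whose lattice coordinates are congruent modulo five, and we let $Y$ be spanned by the corresponding $\psi_Q$. The enlarged cubes $5Q$ are then disjoint.

Let $\psi=\sum t_Q\psi_Q\in Y$ and let $W$ be the minimiser in \eqref{defD}. Summing Lemma~\ref{local2} over the cubes and using Lemma~\ref{Dprop} gives
\[
\|\psi\|^2\leq\sum t_Q^2\leq C\,D(\psi)+\tfrac12\|\nabla W\|^2\leq C\,D(\psi)+\tfrac12\|\psi\|^2 .\qedhere
\]
\end{proof}

From now on the side of the grid is fixed by
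\begin{equation}\label{ell}
\ell^2:=32K^2/\kappa .
\end{equation}

\begin{prop}\label{global1}
There is a constant $C_0$, depending only on $d$, such that for all $z\in[0,A]$ and $u\in H^2_0(\Omega)$,
\begin{equation}\label{star}
\|u\|^2\leq2\|u\|_F^2+C_0\|(\Delta+z)u\|^2 .
\end{equation}
\end{prop}
\begin{proof}
We rescale Lemma~\ref{local1}, with $z_0=A\ell^2$ and $\eta=3^{-d}/2$, and sum over the blocked cubes of the grid. The cubes $3Q$ overlap at most $3^d$ times. Hence $\|u\|^2-\|u\|_F^2\leq C\|(\Delta+z)u\|^2+\frac12\|u\|^2$.
\end{proof}

\section{Sums of eigenvalues: the example of a ball}\label{sec5}
Before treating general sets we determine how large $\Sigma_k$ can be expected to be. Let $\Omega$ be the unit ball, and let $N_D(z)$ and $N_B(z)$ count the Dirichlet and the buckling eigenvalues not exceeding $z$.

On $H^2(\Omega)\cap H^1_0(\Omega)$ the min-max values of $\|\Delta u\|_\Omega^2/\|\nabla u\|_\Omega^2$ are the Dirichlet eigenvalues. Both problems decompose into sectors labelled by an orthonormal basis of spherical harmonics. In each sector $H^2_0(\Omega)$ is singled out by one further condition, namely the vanishing of the radial derivative at the boundary. Each sector hence contributes at most one to $N_D(z)-N_B(z)$. A sector of degree $l$ with $l(l+d-2)>z$ contributes nothing, so that
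\begin{equation}
0\leq N_D(z)-N_B(z)\leq C(1+z)^{(d-1)/2}.
\end{equation}
Together with Weyl's law this shows that $\lambda_k$ and $\Lambda_k$ are both of order $k^{2/d}$. Therefore,
\begin{equation}\label{ball}
\Sigma_k\leq\int_0^{\Lambda_k}\left(N_D(z)-N_B(z)\right)\ud z\leq Ck^{1+1/d}\leq C\,k^{1-1/d}\lambda_{k+1}.
\end{equation}
In the next section we show that no open set has a smaller order than the right-hand side.

\section{Payne's inequality on average}\label{sec6}
We fix $k$ and dilate $\Omega$ in such a way that $\lambda_{k+1}=1$. The number $n$ of free cubes refers to the grid \eqref{ell} after this dilation. Two lower bounds for $\Sigma_k$ are available, the first of which is effective when $n$ is large.

\begin{lemma}\label{many}
If $\lambda_{k+1}=1$, then $\Sigma_k\geq c\,n^{1-1/d}$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projector onto the $\phi_i$ with $\lambda_i\leq1/2$; these have $i\leq k$. For $\psi\in Y$ the relations \eqref{energy} and \eqref{ell} give
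\[
\|\psi-\Pi\psi\|^2\leq2\|\nabla\psi\|^2\leq\frac\kappa4\|\psi\|^2 .
\]
As $D^{1/2}$ is a seminorm bounded by $\|\cdot\|$, Proposition~\ref{global2} implies $D(\Pi\psi)\geq\frac\kappa4\|\psi\|^2$. The trace of the non-negative form $D(\Pi\,\cdot)$ is therefore at least $\frac\kappa4\dim Y$. By Proposition~\ref{depletion},
\[
\Sigma_k\geq\frac12\sum_{\lambda_i\leq1/2}D(\phi_i)\geq\frac\kappa8\,5^{-d}n^{1-1/d}.\qedhere
\]
\end{proof}

When $n$ is small, most eigenfunctions live on blocked cubes, and their eigenvalues are shifted by a fixed amount.

\begin{lemma}\label{few}
There are $\epsilon\in(0,1]$ and $M\in\mathbb N$, depending only on $d$, such that $\lambda_{k+1}=1$ implies $\Sigma_k\geq\epsilon k-2Mn$.
\end{lemma}
\begin{proof}
We set $M:=\lceil\ell\rceil^d$ and $\epsilon:=\min\{1,(4C_0)^{-1}\}$. We may assume $Mn<k$, and we claim that
\begin{equation}\label{shift}
\Lambda_j\geq\lambda_{j-Mn}+\epsilon\qquad\text{for }Mn<j\leq k .
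\end{equation}
This is clear if $\Lambda_j>2$. Otherwise put $z:=\Lambda_j\leq2<A$ and divide each free cube into $M$ equal cubes, whose sides are at most one. The functions in $E_j$ that have mean zero on all of these small cubes form a space of dimension at least $j-Mn$. For such a function $u$, the Poincar\'e inequality and \eqref{onE} give
\[
\|u\|_F^2\leq\pi^{-2}\|\nabla u\|^2\leq\tfrac14\|u\|^2 .
\]
Hence, by \eqref{star} and \eqref{onE},
\[
\tfrac12\|u\|^2\leq C_0\|(\Delta+z)u\|^2\leq-2C_0\,q_z(u).
\]
Thus $\|\nabla u\|^2\leq(z-\epsilon)\|u\|^2$, and \eqref{shift} follows from the min-max principle. Using $\Lambda_j\geq\lambda_j$ for $j\leq Mn$, as well as $\lambda_k\leq1$, we conclude that
\[
\Sigma_k\geq\epsilon(k-Mn)-\sum_{j=Mn+1}^k(\lambda_j-\lambda_{j-Mn})\geq\epsilon(k-Mn)-Mn .\qedhere
\]
\end{proof}

The two bounds combine to give our first main result.

\begin{theorem}\label{thm1}
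For every $d\geq2$ there is a constant $c_d>0$ such that for every bounded open set $\Omega\subset\rz^d$ and every $k\geq1$,
\begin{equation}\label{thm1eq}
\sum_{j=1}^k(\Lambda_j-\lambda_j)\geq c_d\,k^{1-1/d}\lambda_{k+1}.
\end{equation}
The exponent $1-1/d$ cannot be increased.
\end{theorem}
\begin{proof}
Both sides scale in the same way, so we assume $\lambda_{k+1}=1$. If $n\leq\epsilon k/(4M)$, Lemma~\ref{few} gives $\Sigma_k\geq\epsilon k/2$. Otherwise Lemma~\ref{many} gives $\Sigma_k\geq c\,k^{1-1/d}$. The last claim follows from \eqref{ball}.
\end{proof}

\begin{cor}[Payne's inequality on average]\label{cor1}
For every $d\geq2$ there is a constant $c_d'>0$ such that for every bounded open set $\Omega\subset\rz^d$ and all integers $k,m$ with $1\leq m\leq c_d'\,k^{1-1/d}$,
\begin{equation}
\sum_{j=1}^k\lambda_{j+m}\leq\sum_{j=1}^k\Lambda_j .
\end{equation}
In particular, \eqref{average} holds for all $\Omega$ and all $k\geq k_0(d)$.
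\end{cor}
\begin{proof}
Let $c_d':=\min\{1,c_d/A\}$. Then $m\leq k$, and Corollary~\ref{doubling} implies
\[
\sum_{j=1}^k(\lambda_{j+m}-\lambda_j)\leq m\lambda_{k+m}\leq mA\lambda_{k+1}\leq c_d\,k^{1-1/d}\lambda_{k+1}.\qedhere
\]
\end{proof}

\section{Approximate solutions and the exceptional indices}\label{sec7}
We call an index $j$ \emph{exceptional}, if $\lambda_{j+1}>\Lambda_j$. Two exceptional indices with nearby eigenvalues will be seen to produce an approximate solution of the Helmholtz equation in the whole space. Such a function has to be spread out.

\begin{lemma}\label{virial}
Let $z\in[1,A]$, $0<\tau\leq1$ and $\lambda_{j+1}\geq z$. Assume that $w\in H^2_0(\Omega)$ is orthogonal to $\phi_1,\dots,\phi_j$, with $\|\nabla w\|=1$ and $b_z(w)\leq\tau^2$. Then
\begin{equation}\label{quasi}
\|w\|\leq1,\qquad0\leq q_z(w)\leq\tau^2,\qquad\|(\Delta+z)w\|\leq\tau .
\end{equation}
Moreover, there is a constant $C_1$, depending only on $d$, such that
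\begin{equation}\label{spread}
\|w\|_R^2\leq C_1\tau^{1/2}\qquad\text{for every cube $R$ of side }\tau^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
The form $q_z$ is non-negative on the orthogonal complement of $\phi_1,\dots,\phi_j$ in $H^1_0(\Omega)$. Together with \eqref{basic} and $z\geq1$ this gives \eqref{quasi}, and hence $\|w\|_{H^2}\leq C$. We write $h:=(\Delta+z)w\in L^2(\rz^d)$.

Let $x_0$ be the centre of $R$ and define
\[
\Phi(x):=\left(\tau^{-2}+|x-x_0|^2\right)^{1/2},\qquad v:=\nabla\Phi\cdot\nabla w+\tfrac12(\Delta\Phi)w\in H^1_0(\Omega).
\]
The derivatives of $\Phi$ of order $p=1,\dots,4$ are bounded by $C\tau^{p-1}$. Its Hessian $\Phi''$ is positive everywhere, and bounded from below by $c\tau$ on $3R$. An integration by parts, first for $w\in C_0^\infty(\Omega)$ and then by density, yields
\begin{equation}\label{vir}
q_z(w,v)=\int\left(\Phi''(\nabla w,\nabla w)-\tfrac14(\Delta^2\Phi)w^2\right)\ud x\geq c\tau\|\nabla w\|_{3R}^2-C\tau^3 .
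\end{equation}
On the other hand, $\|v\|_{H^1}\leq C$ and, in the sense of distributions on $\rz^d$,
\[
(\Delta+z)v=\nabla\Phi\cdot\nabla h+\tfrac12(\Delta\Phi)h+r .
\]
Every term in the commutator $r$ is a derivative of $\Phi$ of order two, three or four, times a derivative of $w$ of order at most two. Hence $\|r\|\leq C\tau$ and $\|(\Delta+z)v\|_{H^{-1}(\rz^d)}\leq C\tau$.

Let $v_+$ be the component of $v$ orthogonal to $\phi_1,\dots,\phi_j$. Then $\|v_+\|_{H^1}\leq\|v\|_{H^1}$, and so
\[
q_z(v_+)=q_z(v,v_+)=-\langle(\Delta+z)v,v_+\rangle\leq C\tau .
\]
The Cauchy--Schwarz inequality for $q_z$ on the orthogonal complement gives
\[
q_z(w,v)=q_z(w,v_+)\leq q_z(w)^{1/2}q_z(v_+)^{1/2}\leq C\tau^{3/2}.
\]
Comparing with \eqref{vir} we obtain $\|\nabla w\|_{3R}^2\leq C\tau^{1/2}$. Finally, choose $\zeta\in C_0^\infty(3R)$ with $0\leq\zeta\leq1$, $\zeta=1$ on $R$ and $|\Delta\zeta|\leq C\tau^2$. Then
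\[
z\int\zeta w^2\,\ud x=\int\left(\zeta|\nabla w|^2+\zeta wh-\tfrac12(\Delta\zeta)w^2\right)\ud x\leq C\tau^{1/2},
\]
which proves \eqref{spread}.
\end{proof}

Next, we bound the number of approximate solutions that can be carried by a sparse set.

\begin{lemma}\label{count}
For every $L\geq1$ there are constants $\tau_L\in(0,1]$ and $C_L$, depending only on $d$ and $L$, with the following property. Let $z\in[1,A]$ and $0<\tau\leq\tau_L$. Let $G\subset\rz^d$ be a bounded measurable set such that $|G\cap R|\leq s$ for all cubes $R$ in a grid of side $\tau^{-1}$. If $\mc W\subset H^2(\rz^d)$ is a subspace on which
\begin{equation}\label{counthyp}
\|(\Delta+z)w\|\leq L\tau\|w\|\quad\text{and}\quad\|w\|_G\geq\tfrac12\|w\|,
\end{equation}
then $\dim\mc W\leq C_L\,\tau^{d+1}s\,|G|$.
\end{lemma}
\begin{proof}
Choose $\chi_R\in C_0^\infty(3R)$ with $\sum_R\chi_R^2=1$, $|\nabla\chi_R|\leq C\tau$ and $|\Delta\chi_R|\leq C\tau^2$. For $w\in\mc W$ one has $\|\nabla w\|^2\leq(A+L)\|w\|^2$, and therefore
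\[
\sum_R\|(\Delta+z)(\chi_Rw)\|^2\leq(L'\tau)^2\|w\|^2
\]
with a constant $L'$ depending only on $d$ and $L$. Let $\Theta$ be the projector in \eqref{shell} with $\delta=4L'\tau$, where $\tau_L$ is chosen such that $\delta\leq1/2$. Then
\[
\sum_R\|(1-\Theta)\chi_Rw\|^2\leq\tfrac1{16}\|w\|^2 .
\]
With $G_R:=G\cap3R$ we also have $\sum_R\|1_{G_R}\chi_Rw\|^2=\|w\|_G^2\geq\frac14\|w\|^2$. The triangle inequality hence gives
\[
\sum_R\|1_{G_R}\Theta\chi_Rw\|^2\geq\tfrac1{16}\|w\|^2 .
\]
The map $w\mapsto(\chi_Rw)_R$ is isometric. Thus $\bigoplus_R\Theta1_{G_R}\Theta$ has at least $\dim\mc W$ eigenvalues in $[1/16,1]$, and so has $\bigoplus_R1_{G_R}\Theta1_{G_R}$. By \eqref{shell},
\[
16^{-d-1}\dim\mc W\leq C\delta^{d+1}\sum_R|G_R|^2\leq C\delta^{d+1}9^ds\,|G| .\qedhere
\]
\end{proof}

The approximate solutions that we are going to construct are not orthogonal. An elementary observation will suffice to deal with this.

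\begin{lemma}\label{gram}
A positive definite $m\times m$ matrix with trace $m$ and determinant at least $2^{-m}$ has at least $m/2$ eigenvalues in $[1/16,\infty)$.
\end{lemma}
\begin{proof}
The function $f(g):=g-1-\log g$ is non-negative, and its sum over the eigenvalues is at most $m\log2$. If $g<1/16$, then $f(g)>\log16-1>2\log2$.
\end{proof}

These preparations lead to our second main result.

\begin{theorem}\label{thm2}
For every $d\geq2$ there is a constant $C_d$ such that for every bounded open set $\Omega\subset\rz^d$ and every $k\geq1$,
\begin{equation}
\#\{j\leq k;\ \lambda_{j+1}>\Lambda_j\}\leq C_d\,k^{8/(2d+5)} .
\end{equation}
\end{theorem}
\begin{proof}
By a dyadic decomposition it suffices to prove the bound for the set $J$ of exceptional indices $j$ with $k<j\leq2k$. We assume $\lambda_{k+1}=1$. Then Corollary~\ref{doubling} gives
\begin{equation}\label{range}
1\leq\lambda_j\leq\Lambda_j<\lambda_{j+1}\leq A\qquad\text{for }j\in J .
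\end{equation}
If $n\geq1$, then $\lambda_n\leq\kappa/8<1$ by \eqref{energy} and \eqref{ell}. Hence $n\leq k$ and $|F|\leq\ell^dk$.

Let $\tau\in(0,1]$ be a small parameter. We call a cube $R$ in a grid of side $\tau^{-1}$ \emph{heavy}, if
\[
|F\cap R|>s:=Bk\tau^{1/2},\qquad\text{where}\quad B:=1024\,AC_1\ell^d .
\]
There are at most $\ell^d/(B\tau^{1/2})$ heavy cubes. Let $H$ be the part of $F$ that they cover, and put $G:=F\setminus H$.

We divide $[1,\infty)$ into the intervals $I_p:=[1+p\tau^2,1+(p+1)\tau^2)$, $p\geq0$, and we let $m_p$ be the number of $j\in J$ with $\Lambda_j\in I_p$. Assume that $m_p\geq2$. Let $j_p$ and $j_p'$ be the smallest and the largest of these indices, and set $z_p:=\Lambda_{j_p}$. As $j_p'-j_p\geq m_p-1$, there is a subspace $\mc W_p\subset E_{j_p'}$ of dimension $m_p-1$ that is orthogonal to $\phi_1,\dots,\phi_{j_p}$. By \eqref{range} the form $q_{z_p}$ is non-negative on $\mc W_p$, so that \eqref{basic} gives
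\begin{equation}\label{window}
0\leq b_{z_p}(w)\leq\tau^2\|\nabla w\|^2\qquad\text{for }w\in\mc W_p .
\end{equation}
In each $\mc W_p$ we choose a basis that is orthonormal with respect to $\langle\nabla\cdot,\nabla\cdot\rangle$. Lemma~\ref{virial} applies to every one of these basis vectors.

We now group together those $p$ with $m_p\geq2$ that have the same parity and the same value of $\lfloor p\tau\rfloor$. There are at most $C/\tau$ groups. Fix one of them, let $w_1,\dots,w_m$ be all the basis vectors that belong to it, and let $z$ be one of its numbers $z_p$. The other $z_p$ in the group differ from $z$ by at most $2\tau$. Therefore \eqref{quasi} and \eqref{spread} give
\begin{equation}\label{each}
\|(\Delta+z)w_i\|\leq3\tau,\qquad\|w_i\|_H^2\leq\frac{C_1\ell^d}{B}=\frac1{1024A}.
\end{equation}

Consider the Gram matrix of the $w_i$ with respect to $\langle\nabla\cdot,\nabla\cdot\rangle$, whose trace is $m$. We decompose $w\in\mc W_p$ as $w=w'+w''$, where $w'$ is the component in
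\[
\mc V_p:=\lin\{u_i;\ \Lambda_i\leq z_p-\tau^2\}.
\]
From \eqref{window} we obtain
\[
0\leq b_{z_p}(w)\leq\tau^2\left(\|\nabla w''\|^2-\|\nabla w'\|^2\right),
\]
hence $\|\nabla w''\|^2\geq\frac12\|\nabla w\|^2$. All spaces $\mc W_{p'}$ of the group with $p'<p$ are contained in $\mc V_p$, because $p'\leq p-2$. Thus, if the blocks are orthogonalised in increasing order of $p$, the resulting Gram matrix of each block is bounded from below by $1/2$. It follows that the full Gram matrix is positive definite, with determinant at least $2^{-m}$.

For $t\in\rz^m$ we write $w_t:=\sum t_iw_i$. By Lemma~\ref{gram}, $\|\nabla w_t\|^2\geq|t|^2/16$ on a subspace of dimension at least $m/2$. A non-negative form on $\rz^m$ with trace at most $m\sigma$ is bounded by $8\sigma|t|^2$ on a subspace of codimension at most $m/8$. We apply this to the two forms $\|(\Delta+z)w_t\|^2$ and $\|w_t\|_H^2$, whose traces are controlled by \eqref{each}. Furthermore, $\|\nabla w_t\|^2\leq A\|w_t\|^2$ by \eqref{onE} and \eqref{range}. Altogether, there is a subspace of $\rz^m$ of dimension at least $m/4$ on which
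\[
|t|^2\leq16A\|w_t\|^2,\qquad\|(\Delta+z)w_t\|^2\leq L^2\tau^2\|w_t\|^2,\qquad\|w_t\|_H^2\leq\tfrac18\|w_t\|^2,
\]
with $L^2:=1152A$. If $C_0L^2\tau^2\leq1/4$, then \eqref{star} shows that $\|w_t\|_G^2\geq\frac14\|w_t\|^2$ on this subspace. Hence \eqref{counthyp} holds, and for $\tau\leq\tau_L$ Lemma~\ref{count} yields
\[
m\leq4C_L\tau^{d+1}s\,|G|\leq Ck^2\tau^{d+3/2}.
\]

At most $C\tau^{-2}$ of the numbers $m_p$ are non-zero. Summing over the groups we therefore find that
\[
\#J=\sum_pm_p\leq C\tau^{-2}+Ck^2\tau^{d+1/2}
\]
for all $\tau\leq\tau_0$, where $\tau_0>0$ depends only on $d$. The choice $\tau=\tau_0k^{-4/(2d+5)}$ completes the proof.
\end{proof}

We do not claim that the exponent in Theorem~\ref{thm2} is optimal; according to Payne's conjecture there are no exceptional indices at all. In the plane, the theorem and the result of \cite{LP:2026} together confine the possible violations of \eqref{Payne} among the first $k$ indices to at most $C_2k^{8/9}$ even ones, for every bounded domain.

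\begin{thebibliography}{99}

\bibitem{Friedlander:1991}
L.~Friedlander, \emph{Some inequalities between Dirichlet and Neumann eigenvalues}, Arch. Rational Mech. Anal. \textbf{116} (1991), 153--160.

\bibitem{Payne:1955}
L.~E. Payne, \emph{Inequalities for eigenvalues of membranes and plates}, J. Rational Mech. Anal. \textbf{4} (1955), 517--529.

\bibitem{Friedlander:2004}
L.~Friedlander, \emph{Remarks on the membrane and buckling eigenvalues}, Mosc. Math. J. \textbf{4} (2004), 369--375.

\bibitem{BL:2026}
D.~Buoso and V.~Lotoreichik, \emph{A note on the failure of Payne's inequality on manifolds with boundary}, arXiv:2610.20097 (2026).

\bibitem{LP:2026}
M.~Levitin and I.~Polterovich, preprint (2026); the result is quoted here from \cite{BL:2026}.

\bibitem{DSZ:2026}
G.~Dai, Y.~Sun and Y.~Zhang, \emph{Proof of the P\'olya--Szeg\H{o} conjecture up to dimension 47}, arXiv:2611.15243 (2026).

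\bibitem{BLPS:2021}
D.~Buoso, P.~Luzzini, L.~Provenzano and J.~Stubbe, \emph{On the spectral asymptotics for the buckling problem}, arXiv:2104.11686 (2021).

\bibitem{LiYau:1983}
P.~Li and S.-T. Yau, \emph{On the Schr\"odinger equation and the eigenvalue problem}, Comm. Math. Phys. \textbf{88} (1983), 309--318.

\bibitem{Mazya:2011}
V.~Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{HS:1997}
E.~M. Harrell and J.~Stubbe, \emph{On trace identities and universal eigenvalue estimates for some partial differential operators}, Trans. Amer. Math. Soc. \textbf{349} (1997), 1797--1809.

\bibitem{FS:2017}
R.~L. Frank and J.~Sabin, \emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J. Math. \textbf{139} (2017), 1649--1691.

\bibitem{HH:2008}
E.~M. Harrell and L.~Hermi, \emph{Differential inequalities for Riesz means and Weyl-type bounds for eigenvalues}, J. Funct. Anal. \textbf{254} (2008), 3173--3191.

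\bibitem{CF:1985}
L.~A. Caffarelli and A.~Friedman, \emph{Partial regularity of the zero-set of solutions of linear and superlinear elliptic equations}, J. Differential Equations \textbf{60} (1985), 420--433.

\bibitem{LW:1949}
L.~H. Loomis and H.~Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. \textbf{55} (1949), 961--962.

\end{thebibliography}
\end{document}
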